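\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title[The Pekar minimizer in generic domains]{Uniqueness and nondegeneracy of the Pekar minimizer in generic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Pekar functional of a confined polaron has a unique and nondegenerate minimizer for an open and dense set of bounded domains in $\R^3$, as predicted by Seiringer. The same is true within the class of convex domains. Consequently, the two-term strong coupling expansion of Frank and Seiringer, whose hypotheses had been verified for balls, is valid in a generic domain.
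\end{abstract}
\maketitle

\section{Introduction}

In their study of an electron that is strongly coupled to the polarization field of a crystal, Frank and Seiringer \cite{FS} considered the Fr\"ohlich Hamiltonian
\[
\mathbb{H}_\alpha=-\Delta_\Omega-a(v_x)-a^\dagger(v_x)+\mathbb{N}
\]
in a bounded domain (a connected open set) $\Omega\subset\R^3$. Here $\Delta_\Omega$ is the Dirichlet Laplacian, $v_x=(-\Delta_\Omega)^{-1/2}(x,\cdot)$, the field operators satisfy $[a(f),a^\dagger(g)]=\alpha^{-2}\langle f,g\rangle$, and $\mathbb{N}$ is the corresponding number operator. As in the whole space \cite{DV,LT}, the ground state energy converges, as $\alpha\to\infty$, to the minimum $e(\Omega)$ of the Pekar functional
\begin{equation}\label{eqPekar}
\cE(\psi)=\int_\Omega|\nabla\psi|^2-\int_\Omega|\psi|^2(-\Delta_\Omega)^{-1}|\psi|^2,
\qquad \psi\in H^1_0(\Omega),\ \|\psi\|_{L^2}=1.
\end{equation}

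The next term of the expansion was computed in \cite{FS} under the following two hypotheses on $\Omega$.
\begin{itemize}
\item[(H1)] The functional (\ref{eqPekar}) has exactly one nonnegative minimizer $u$.
\item[(H2)] There is a $\kappa>0$ such that, for all nonnegative $\psi\in H_0^1(\Omega)$ with $\|\psi\|_{L^2}=1$,
\[
\cE(\psi)\geq e(\Omega)+\kappa\int_\Omega|\nabla(\psi-u)|^2 .
\]
\end{itemize}

In $\R^3$, uniqueness up to translations is due to Lieb \cite{Lieb}, and the corresponding nondegeneracy was shown in \cite{Lenzmann,WW}. Feliciangeli and Seiringer \cite{FeS1} proved (H1) and (H2) in balls. All of these proofs depend on radial symmetry. Analogous statements in large flat tori were derived in \cite{FeS2} by comparison with $\R^3$. The hypotheses cannot hold in every domain (see Remark \ref{remDumbbell}). However, Seiringer \cite[Sec.~2]{Seiringer} predicted that they hold for generic domains, and (H1) is expected in \cite[Sec.~2.2]{FS} to hold for convex ones.

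In this paper we prove the first prediction. We use the customary topology on the set of bounded $C^k$ domains, in which a basic neighborhood of $\Omega$ consists of the domains $(\mathrm{id}+\theta)(\Omega)$ with $\|\theta\|_{C^k(\R^3)}<\varepsilon$.

\begin{thm}\label{thm1}
Let $k\geq2$. The domains that satisfy {\rm(H1)} and {\rm(H2)} form an open and dense subset of the bounded $C^k$ domains of $\R^3$. The convex ones among them form an open and dense subset of the bounded convex $C^k$ domains.
\end{thm}

Whether (H1) holds in \emph{every} convex domain is not decided here.

To state the consequence for $\mathbb{H}_\alpha$, let $\varphi^{\rm P}=(-\Delta_\Omega)^{-1/2}u^2$. This is the minimizer, over real $\varphi\in L^2(\Omega)$, of
\[
\mathcal{G}(\varphi)=\|\varphi\|_{L^2}^2+\inf\operatorname{spec}\left(-\Delta_\Omega-2(-\Delta_\Omega)^{-1/2}\varphi\right).
\]
Define the operator $H^{\rm P}$ by $\mathcal{G}(\varphi^{\rm P}+s\varphi)=e(\Omega)+s^2\langle\varphi,H^{\rm P}\varphi\rangle+o(s^2)$.

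\begin{cor}\label{cor1}
Let $k\geq4$. For an open and dense set of bounded $C^k$ domains, and for an open and dense set of bounded convex $C^k$ domains,
\begin{equation}\label{eqExpansion}
\inf\operatorname{spec}\mathbb{H}_\alpha=e(\Omega)-\frac{1}{2\alpha^2}\operatorname{Tr}\left(1-\sqrt{H^{\rm P}}\right)+o(\alpha^{-2})\quad\text{as }\alpha\to\infty.
\end{equation}
\end{cor}

Genericity with respect to the domain is a classical subject for scalar equations; see Uhlenbeck \cite{Uhlenbeck}, Saut and Temam \cite{ST}, and Henry \cite{Henry}. Let us explain why the usual argument is not enough for (\ref{eqPekar}). Suppose that $u$ is a positive solution of a scalar Dirichlet problem and that $z$ lies in the kernel of its linearization. If transversality fails, then Hadamard's formula gives $\partial_\nu u\,\partial_\nu z=0$ on the boundary, and $z$ vanishes by Hopf's lemma and unique continuation. The Euler--Lagrange equation of (\ref{eqPekar}), on the other hand, is the system
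\begin{equation}\label{eqSystem}
\left\{\begin{array}{l}
-\Delta u=2uv+\mu u,\qquad -\Delta v=u^2\quad\text{in }\Omega,\\[1mm]
u=v=0\quad\text{on }\partial\Omega,\qquad \int_\Omega u^2=1,
\end{array}\right.
\end{equation}
and both of its components feel a deformation of the boundary. If $(z,h)$ solves the linearized system, Hadamard's formula gives only
\begin{equation}\label{eqOne}
\partial_\nu u\,\partial_\nu z+\partial_\nu v\,\partial_\nu h=0\quad\text{on }\partial\Omega,
\end{equation}
which is one relation for two unknown functions. The same difficulty appears when one tries to separate the energies of two minimizers.

We obtain the missing relation from the second variation with respect to the domain. This is described by a pseudodifferential operator on $\partial\Omega$, which is a priori of order one. The relation (\ref{eqOne}) turns its leading part into a double commutator, so the order drops to $-1$. The commutator then contributes a multiple of a tangential derivative of the quotient $\partial_\nu u/\partial_\nu v$. Since the boundary is a surface, at every point this derivative vanishes in some direction. What remains of the symbol is the second relation, provided that $\mu\neq0$. The case $\mu=0$ is removed by a dilation.

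The strategy of differentiating an overdetermined condition once more, and of proving that the resulting operator has infinite rank by means of rapidly oscillating functions, is due to Henry \cite{Henry}. Genericity for the eigenvalues of the Stokes system was studied by domain variations in \cite{OZ,CKL}; the latter paper also has to go beyond the first order boundary relation. What we add is the criterion in Theorem \ref{thm2}, which applies to variational systems whose kinetic term may be indefinite. It allows us to treat uniqueness and nondegeneracy by the same computation.

Theorem \ref{thm1} is proved in Section \ref{secProof}, and Corollary \ref{cor1} in Section \ref{secCor}.

\section{Proof of the main result}\label{secProof}

\subsection{Functionals that are stationary with respect to the domain}

Let $\Omega\subset\R^3$ be a bounded domain. We denote by $\Theta$ the Banach space of $C^1$ vector fields on $\R^3$ that are bounded together with their derivatives, and we set $\cX=C_c^\infty(\R^3;\R^3)$. All $\theta\in\Theta$ below are small, so that $\Phi=\mathrm{id}+\theta$ is a diffeomorphism. We write
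\[
\Omega_\theta=\Phi(\Omega),\qquad J_\theta=\det D\Phi,\qquad A_\theta=J_\theta\,(D\Phi)^{-1}(D\Phi)^{-T}.
\]

Let $B$ be an invertible symmetric $n\times n$ matrix, which we also regard as a bilinear form. Let $c\in\R^l$, and let $F(W,p)$ be a polynomial on $\R^n\times\R^l$, each monomial of which has degree two or three in $W$. For
\[
P=(W,p)\in\cH=H^1_0(\Omega;\R^n)\times\R^l
\]
we define
\begin{equation}\label{eqF}
\cF(\theta,P)=\int_\Omega\Big\{\sum_{j,k}B_{jk}\,A_\theta\nabla W_j\cdot\nabla W_k-2J_\theta F(W,p)\Big\}dx+c\cdot p .
\end{equation}
This is the pull-back to $\Omega$ of the same functional in $\Omega_\theta$, with $A=I$ and $J=1$ there.

By the Sobolev and Rellich theorems, $\cF$ is smooth, and its Hessian in $P$ is represented by a self-adjoint operator which is the sum of an invertible and a compact one. A critical point of $\cF(0,\cdot)$ satisfies
\begin{equation}\label{eqEL}
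-B\Delta W=\nabla_WF(W,p)\quad\text{in }\Omega .
\end{equation}
If $\Omega$ is smooth, then $W\in C^\infty(\overline\Omega)$ by elliptic regularity.

\begin{thm}\label{thm2}
Suppose that $\Omega$ is smooth. Let $P_0=(W,p)$ be a critical point of $\cF(0,\cdot)$, and let $a=\partial_\nu W$ on $\partial\Omega$. Then at least one of the following holds.
\begin{itemize}
\item[(i)] At every point of $\partial\Omega$, and for every unit tangent vector $\tau$,
\[
B(a,a)=0\qquad\text{and}\qquad B(\partial_\tau a,\partial_\tau a)=D_W^2F(0,p)(a,a).
\]
\item[(ii)] There are a neighborhood $\cN$ of $(0,P_0)$ in $\Theta\times\cH$ and a finite dimensional subspace $\cV_0\subset\cX$ with the following property. For every finite dimensional space $\cV$ with $\cV_0\subset\cV\subset\cX$, the critical points of $\cF|_{\cV\times\cH}$ that lie in $\cN$ project onto a subset of $\cV$ of measure zero.
\end{itemize}
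\end{thm}

We stress that the critical points in (ii) are taken with respect to both $\theta\in\cV$ and $P$, and that $\cN$ does not depend on $\cV$.

\begin{proof}
\emph{Step 1: the first variation.}
Let $X\in\cX$ and $q\in\R^l$, and let $Z\in C^\infty(\overline\Omega;\R^n)$ vanish on $\partial\Omega$. We extend $W$ and $Z$ smoothly to $\R^3$ and set
\[
W_s=(W+sZ)\circ(\mathrm{id}+sX)^{-1},\qquad
L_s=\sum_{i=1}^3B(\partial_iW_s,\partial_iW_s)-2F(W_s,p+sq).
\]
Then
\[
I(s):=\cF(sX,W+sZ,p+sq)=\int_{\Omega_{sX}}L_s\,dx+c\cdot(p+sq).
\]
A dot will stand for the derivative in $s$ at $s=0$, and $\sigma=X\cdot\nu$. We have $\dot W=Z-X\cdot\nabla W$. Differentiating the identity $W_s(x+sX(x))=0$, $x\in\partial\Omega$, we find
\begin{equation}\label{eqDots}
\dot W=-\sigma a,\qquad \ddot W=-2X\cdot\nabla\dot W-D^2W(X,X)\quad\text{on }\partial\Omega.
\end{equation}
Since $P_0$ is critical and $L_0=B(a,a)$ on $\partial\Omega$, we obtain Hadamard's formula
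\[
\dot I=\int_{\partial\Omega}\left\{2B(a,\dot W)+\sigma L_0\right\}=-\int_{\partial\Omega}\sigma B(a,a).
\]
If $B(a,a)\not\equiv0$, there is an $X\in\cX$ such that $\partial_\theta\cF[X]\neq0$ in a neighborhood of $(0,P_0)$. Then (ii) holds with $\cV_0=\R X$. From now on we assume that
\begin{equation}\label{eqNull}
B(a,a)=0\quad\text{on }\partial\Omega,
\end{equation}
and that the second identity in (i) fails at some point and for some $\tau$.

\medskip
\emph{Step 2: the second variation.}
For $(Y,q)\in H^1(\Omega;\R^n)\times\R^l$, let
\[
Q(Y,q)=\int_\Omega\Big\{\sum_{i}B(\partial_iY,\partial_iY)-D^2F(W,p)\big[(Y,q),(Y,q)\big]\Big\}dx.
\]
We write $Q(\cdot\,;\cdot)$ for the associated bilinear form. We claim that
\begin{equation}\label{eqSecond}
D^2\cF(0,P_0)\big[(X,Z,q),(X,Z,q)\big]=2\,Q(Z-X\cdot\nabla W,\,q).
\end{equation}

We first examine $D^2W$ on $\partial\Omega$. If $\tau,\tau'$ are tangent, then $D^2W(\tau,\tau')$ is a scalar multiple of $a$, and $D^2W(\tau,\nu)=\partial_\tau a$. By (\ref{eqEL}) we have $\Delta W=0$ on $\partial\Omega$, so $D^2W(\nu,\nu)$ is also a multiple of $a$. Moreover, (\ref{eqNull}) implies that $B(a,\partial_\tau a)=0$. Therefore
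\begin{equation}\label{eqHessW}
B(a,\partial_i\partial_jW)=0\quad\text{on }\partial\Omega,\quad\text{for all }i,j.
\end{equation}

It follows that $L_0$ and $\nabla L_0$ vanish on $\partial\Omega$, and hence $\int_{\Omega_{sX}}L_0=\int_\Omega L_0+O(s^3)$. Consequently,
\[
\ddot I=\int_\Omega\ddot L+2\int_{\partial\Omega}\sigma\dot L .
\]
On the boundary we have $\dot L=2B(a,\partial_\nu\dot W)$. An integration by parts, together with (\ref{eqEL}), gives
\[
\int_\Omega\ddot L=2Q(\dot W,q)+2\int_{\partial\Omega}B(a,\ddot W).
\]
Finally, $B(a,\partial_\tau\dot W)=-B(a,\partial_\tau(\sigma a))=0$ for tangent $\tau$. Thus (\ref{eqDots}) and (\ref{eqHessW}) yield $B(a,\ddot W)=-2\sigma B(a,\partial_\nu\dot W)$. The two boundary integrals cancel, which proves (\ref{eqSecond}). By density, the formula holds for all $Z\in H_0^1(\Omega;\R^n)$.

\medskip
\emph{Step 3: reduction to an operator on the boundary.}
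Let $K\subset\cH$ be the kernel of $Q|_{\cH}$, and let $d=\dim K<\infty$. The form $Q$ is represented by an invertible operator on $K^\perp$. By the implicit function theorem, the points near $(0,P_0)$ at which $\partial_P\cF$ vanishes on $K^\perp$ are exactly those of the form
\[
\big(\theta,\ P_0+y+\eta(\theta,y)\big),\qquad y\in K,
\]
where $\eta$ is a smooth map into $K^\perp$ with $\eta(0,0)=0$. Let
\[
f(\theta,y)=\cF\big(\theta,P_0+y+\eta(\theta,y)\big),\qquad S=\partial_\theta^2f(0,0).
\]
Note that $\partial_\theta f=\partial_\theta\cF$ at corresponding points. For $X\in\cX$, set
\[
E_X=\partial_\theta\eta(0,0)[X]-(X\cdot\nabla W,0).
\]
By (\ref{eqSecond}) and the equation that defines $\eta$,
\begin{equation}\label{eqReduced}
S(X,X)=2Q(E_X),\qquad Q(E_X;R)=0\quad\text{for all }R\in K^\perp.
\end{equation}

Fix a linear map $\sigma\mapsto X_\sigma$ from $C^\infty(\partial\Omega)$ to $\cX$ such that $X_\sigma=\sigma\nu$ on $\partial\Omega$. Let $\Pi$ denote harmonic extension to $\Omega$, and let $Y_\sigma=(\Pi(\sigma a),0)$. Since $E_{X_\sigma}+Y_\sigma\in\cH$, we can write
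\[
E_{X_\sigma}=-Y_\sigma+R_\sigma+y_\sigma,
\]
where $R_\sigma\in K^\perp$ and $y_\sigma\in K$ depend linearly on $\sigma$.

Harmonic functions are orthogonal to $H_0^1(\Omega)$ in the Dirichlet product. Hence, for $R=(Z,q)\in\cH$,
\[
Q(Y_\sigma;R)=-\int_\Omega\Pi(\sigma a)\cdot g,\qquad g=D_W^2F(W,p)Z+D_pD_WF(W,p)q.
\]
The right hand side equals $\int_{\partial\Omega}\sigma a\cdot\partial_\nu\zeta$, where $\zeta=(-\Delta_\Omega)^{-1}g$. Since
\[
\|\partial_\nu\zeta\|_{H^{3/2}(\partial\Omega)}\leq C\|g\|_{H^1(\Omega)}\leq C\|R\|_{\cH},
\]
we get
\[
|Q(Y_\sigma;R)|\leq C\|\sigma\|_{H^{-3/2}(\partial\Omega)}\|R\|_{\cH}.
\]
By (\ref{eqReduced}) we have $Q(R_\sigma;R)=Q(Y_\sigma;R)$ for all $R\in K^\perp$, so that $\|R_\sigma\|_{\cH}\leq C\|\sigma\|_{H^{-3/2}}$. We conclude that
\begin{equation}\label{eqApprox}
\left|S(X_\sigma,X_\sigma)-2Q(Y_\sigma)\right|\leq C\|\sigma\|^2_{H^{-3/2}(\partial\Omega)}\quad\text{whenever }y_\sigma=0.
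\end{equation}

Let $\Lambda=\partial_\nu\Pi$ be the Dirichlet-to-Neumann map, and let $F_{jk}$ denote multiplication by $\partial_{W_j}\partial_{W_k}F(W,p)$. Then
\[
Q(Y_\sigma)=\int_{\partial\Omega}\sigma\,T\sigma,\qquad
T=\sum_{j,k}a_j\left(B_{jk}\Lambda-\Pi^*F_{jk}\Pi\right)a_k,
\]
where $\Pi^*$ is the $L^2$ adjoint of $\Pi$.

\medskip
\emph{Step 4: the symbol of $T$.}
We use two standard facts (see \cite{BdM} and \cite[Ch.~7]{Taylor}). The operator $\Lambda$ is a classical pseudodifferential operator on $\partial\Omega$ of order $1$, with principal symbol $|\xi|$. For $b\in C^\infty(\overline\Omega)$, the operator $\Pi^*b\,\Pi$ is a classical pseudodifferential operator of order $-1$, with principal symbol $b|_{\partial\Omega}/(2|\xi|)$.

Expanding the commutators, and using (\ref{eqNull}) and the symmetry of $B$, we see that
\[
\sum_{j,k}B_{jk}\,a_j\Lambda a_k=-\frac12\sum_{j,k}B_{jk}\big[[\Lambda,a_j],a_k\big].
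\]
The double commutator $[[\Lambda,a_j],a_k]$ has order $-1$, and its principal symbol is
\[
-\left(\partial_\xi^2|\xi|\right)(da_j,da_k)=-\frac{\partial_\tau a_j\,\partial_\tau a_k}{|\xi|},
\]
where $\tau$ is a unit tangent vector with $\xi(\tau)=0$. Since $W=0$ on $\partial\Omega$, it follows that $T$ has order $-1$ and principal symbol
\begin{equation}\label{eqSymbol}
t(x,\xi)=\frac{B(\partial_\tau a,\partial_\tau a)-D_W^2F(0,p)(a,a)}{2|\xi|}.
\end{equation}
This symbol is even in $\xi$. By our assumption, it does not vanish identically.

\medskip
\emph{Step 5: the form $S$ is nondegenerate on some subspace of $\cX$ of dimension $d+1$.}
Suppose not, and take a subspace of maximal dimension on which $S$ is nondegenerate. Its $S$-orthogonal complement has finite codimension, and $S(X,X)=0$ there by maximality. In view of (\ref{eqApprox}), there is a subspace $\Sigma\subset C^\infty(\partial\Omega)$ of finite codimension such that
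\begin{equation}\label{eqTooSmall}
\Big|\int_{\partial\Omega}\sigma\,T\sigma\Big|\leq C\|\sigma\|^2_{H^{-3/2}(\partial\Omega)},\qquad\sigma\in\Sigma.
\end{equation}

Choose a real $\phi\in C^\infty(\partial\Omega)$ and a nonempty open set $O\subset\partial\Omega$ in which $d\phi\neq0$ and $t(x,d\phi)$ has a fixed strict sign. Choose a subspace $\Sigma'\subset C_c^\infty(O)$ whose dimension is finite and larger than the codimension of $\Sigma$. For every $\lambda>0$ there is then a $\chi_\lambda\in\Sigma'$ with $\|\chi_\lambda\|_{L^2}=1$ and
\[
\sigma_\lambda:=\chi_\lambda\cos(\lambda\phi)\in\Sigma.
\]
Along a sequence $\lambda\to\infty$, the functions $\chi_\lambda$ converge to some $\chi\neq0$. By the basic asymptotic expansion for pseudodifferential operators \cite[Ch.~7]{Taylor},
\[
T\big(\chi_\lambda e^{\pm i\lambda\phi}\big)=\lambda^{-1}t(x,d\phi)\chi_\lambda e^{\pm i\lambda\phi}+O(\lambda^{-2}),
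\]
uniformly on $\partial\Omega$. Therefore
\[
\lambda\int_{\partial\Omega}\sigma_\lambda T\sigma_\lambda\to\frac12\int_{\partial\Omega}t(x,d\phi)\chi^2\neq0 .
\]
Since $\|\sigma_\lambda\|^2_{H^{-3/2}}=O(\lambda^{-3})$, this contradicts (\ref{eqTooSmall}).

\medskip
\emph{Step 6: conclusion.}
Let $X_1,\dots,X_{d+1}$ be a basis of the subspace $\cV_0$ given by Step 5. The matrix $\partial_\theta^2f(\theta,y)[X_i,X_j]$ is invertible in a neighborhood of $(0,0)$ in $\Theta\times K$. Choose $\cN$ so small that the reduction of Step 3 is valid in $\cN$ and the corresponding $(\theta,y)$ lie in this neighborhood.

Let $\cV\supset\cV_0$ be finite dimensional. In the above neighborhood, the equations
\[
\partial_\theta f(\theta,y)[X_i]=0,\qquad i=1,\dots,d+1,
\]
define a submanifold of $\cV\times K$ of dimension $\dim\cV-1$. Its projection to $\cV$ has measure zero. Every critical point of $\cF|_{\cV\times\cH}$ in $\cN$ corresponds to a point of this submanifold, and so (ii) holds.
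\end{proof}

\subsection{Minimizers of the Pekar functional}

From now on $\cH=H_0^1(\Omega;\R^2)\times\R$ and $P=(u,v,\mu)$. We consider
\[
\cL(\theta,P)=\int_\Omega\left\{A_\theta\nabla u\cdot\nabla u+A_\theta\nabla v\cdot\nabla v-J_\theta\left(2u^2v+\mu u^2\right)\right\}dx+\mu .
\]
This has the form (\ref{eqF}), with $B=I$ and $F=u^2v+\mu u^2/2$. The critical points of $\cL(0,\cdot)$ are the solutions of (\ref{eqSystem}). If $\|u\|_{L^2}=1$, then
\[
\cE(u)=\min_v\cL(0,u,v,\mu),
\]
and the minimum is attained only at $v=(-\Delta_\Omega)^{-1}u^2$.

We denote by $\cM(\theta)\subset\cH$ the set of pull-backs of those solutions of (\ref{eqSystem}) in $\Omega_\theta$ for which $u$ is a nonnegative minimizer of the Pekar functional. We refer to its elements as minimizers. By the strong maximum principle, they satisfy $u,v>0$. A minimizer is called \emph{nondegenerate} if $\partial_P^2\cL(\theta,P)$ has trivial kernel. At $\theta=0$, this kernel consists of the triples $(z,h,m)\in\cH$ such that
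\begin{equation}\label{eqKernel}
-\Delta z=(2v+\mu)z+2uh+mu,\qquad-\Delta h=2uz,\qquad\int_\Omega uz=0 .
\end{equation}

The next two lemmas are routine and need no regularity of $\partial\Omega$. For the second one, compare with \cite[App.~A]{FS}.

\begin{lem}\label{lemCompact}
The sets $\cM(\theta)$ are nonempty. If $\theta_j\to0$ in $\Theta$ and $P_j\in\cM(\theta_j)$, then a subsequence of $P_j$ converges in $\cH$ to some $P\in\cM(0)$. If, moreover, $P_j'$ are unit vectors in the kernel of $\partial_P^2\cL(\theta_j,P_j)$, then a further subsequence of $P_j'$ converges to a unit vector in the kernel of $\partial_P^2\cL(0,P)$.
\end{lem}

\begin{proof}
On the constraint $\int J_\theta u^2=1$, the functional $\cL$ does not depend on $\mu$, and
\[
\int_\Omega u^2|v|\leq\|v\|_{L^6}\|u\|_{L^{12/5}}^2\leq C\|\nabla v\|_{L^2}\|\nabla u\|_{L^2}^{1/2}.
\]
Hence $\cL\geq c_0\|(u,v)\|_{H^1}^2-C$ there, with $c_0>0$ and $C$ independent of small $\theta$. The constraint and the cubic term are weakly continuous, so minimizers exist.

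Testing with a normalized element of $\cM(0)$ gives $\limsup e(\Omega_{\theta_j})\leq e(\Omega)$. Thus $(u_j,v_j)$ is bounded, every weak limit is minimizing for $\theta=0$, and the Dirichlet integrals converge. The convergence is therefore strong. Multiplying the first equation of (\ref{eqSystem}) by $u_j$, we see that $\mu_j$ converges too.

Finally, $\partial_P^2\cL(0,P)P_j'\to0$. Since this operator is Fredholm, the last assertion follows.
\end{proof}

\begin{lem}\label{lemEquiv}
The hypotheses {\rm(H1)} and {\rm(H2)} hold if and only if $\cM(0)$ consists of a single, nondegenerate point.
\end{lem}

\begin{proof}
Let $\cM(0)=\{(u,v,\mu)\}$. We have
\begin{equation}\label{eqTaylor}
\cL(0,u+z,v+h,\mu)=e(\Omega)+q(z,h)-2\int_\Omega z^2h,
\end{equation}
where
\[
q(z,h)=\int_\Omega\left\{|\nabla z|^2+|\nabla h|^2-(2v+\mu)z^2-4uzh\right\}.
\]
By minimality, $q\geq0$ on the subspace $\int uz=0$. Its zeros in this subspace are exactly the pairs that solve (\ref{eqKernel}) for some $m$.

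Suppose that (H2) holds and that $(z,h,m)$ solves (\ref{eqKernel}). Let $\psi_s=(u+sz)/\|u+sz\|_{L^2}$. By (\ref{eqTaylor}),
\[
\cE(|\psi_s|)=\cE(\psi_s)\leq\cL(0,\psi_s,v+sh,\mu)=e(\Omega)+o(s^2).
\]
Since $u>0$, we have $(|\psi_s|-u)/s\to z$ in $L^2$. Hence (H2) and Poincar\'e's inequality give $z=0$, and then $h=0$ and $m=0$.

Conversely, suppose that (H2) fails. Then there are normalized $\psi_j\geq0$ with
\[
\cE(\psi_j)-e(\Omega)<j^{-1}\|\nabla(\psi_j-u)\|_{L^2}^2.
\]
This sequence is bounded, and hence minimizing. As in Lemma \ref{lemCompact}, it converges strongly to $u$. Write
\[
\big(\psi_j,(-\Delta_\Omega)^{-1}\psi_j^2\big)=(u,v)+\varepsilon_j(z_j,h_j),
\]
where $(z_j,h_j)$ has unit Dirichlet norm and $\varepsilon_j\to0$. By (\ref{eqTaylor}), $\limsup q(z_j,h_j)\leq0$. Since $q$ is the Dirichlet integral plus a weakly continuous form, a weak limit $(z,h)$ is nonzero and satisfies $q(z,h)\leq0$. The normalization gives $\int uz=0$. Thus the minimizer is degenerate.
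\end{proof}

We shall need to know that the Lagrange multiplier is not zero.

\begin{lem}\label{lemMu}
There is at most one $R>0$ for which the dilated domain $R\Omega$ has a minimizer with $\mu=0$.
\end{lem}

\begin{proof}
Suppose that $u_i$ is such a minimizer in $R_i\Omega$, $i=1,2$, with $R_1\neq R_2$. Write $\cE=\mathcal{T}-\mathcal{D}$ for the two terms of (\ref{eqPekar}) in $\Omega$. By scaling, $w_i(x)=R_i^2u_i(R_ix)$ minimizes $\cE$ in $H_0^1(\Omega)$ under the constraint $\int w^2=R_i$. Since $\mu=0$, we have $\mathcal{T}(w_i)=2\mathcal{D}(w_i)$. With $s=R_2/R_1\neq1$, we get
\[
\cE(w_2)\leq\cE(\sqrt{s}\,w_1)=(2s-s^2)\mathcal{D}(w_1)<\mathcal{D}(w_1)=\cE(w_1).
\]
Exchanging the indices gives a contradiction.
\end{proof}

We will apply Theorem \ref{thm2} to the following two functionals on $\Theta\times\cH\times\cH$:
\[
\cF_1(\theta,P,P')=\partial_P\cL(\theta,P)[P'],\qquad
\cF_2(\theta,P_1,P_2)=\cL(\theta,P_1)-\cL(\theta,P_2).
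\]
Both have the form (\ref{eqF}), with $n=4$, $l=2$ and an indefinite $B$. The critical points of $\cF_1(\theta,\cdot)$ are the pairs in which $P$ is critical for $\cL(\theta,\cdot)$ and $P'$ lies in the kernel of $\partial_P^2\cL(\theta,P)$.

\begin{lem}\label{lemMain}
Suppose that $\Omega$ is smooth and that every element of $\cM(0)$ has $\mu\neq0$. Then alternative {\rm(ii)} of Theorem \ref{thm2} holds in each of the following cases:
\begin{itemize}
\item[(a)] for $\cF_1$ at $(P,P')$, if $P\in\cM(0)$ and $P'\neq0$ solves (\ref{eqKernel});
\item[(b)] for $\cF_2$ at $(P_1,P_2)$, if $P_1,P_2\in\cM(0)$ are distinct.
\end{itemize}
\end{lem}

\begin{proof}
We assume that alternative (i) holds and derive a contradiction. We will use unique continuation in the following form: if $Z\in C^\infty(\overline\Omega;\R^2)$ has zero Cauchy data on $\partial\Omega$ and $|\Delta Z|\leq C|Z|$, then $Z\equiv0$. Normal derivatives will be denoted by a subscript. By Hopf's lemma, every minimizer satisfies $u_\nu<0$ and $v_\nu<0$.

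(a) Here $W=(u,v,z,h)$, $p=(\mu,m)$, and
\[
B(W,W)=2(uz+vh),\qquad F=2uvz+u^2h+\mu uz+\tfrac12mu^2 .
\]
So (i) reads
\begin{align}
u_\nu z_\nu+v_\nu h_\nu&=0,\label{eqA1}\\
2\left(\partial_\tau u_\nu\,\partial_\tau z_\nu+\partial_\tau v_\nu\,\partial_\tau h_\nu\right)&=2\mu u_\nu z_\nu+mu_\nu^2.\label{eqA2}
\end{align}
Consider the quotient
\[
\omega=\frac{u_\nu}{v_\nu}>0 .
\]
By (\ref{eqA1}) we have $h_\nu=-\omega z_\nu$, and therefore
\[
\partial_\tau u_\nu\,\partial_\tau z_\nu+\partial_\tau v_\nu\,\partial_\tau h_\nu=\partial_\tau\omega\left(v_\nu\,\partial_\tau z_\nu-z_\nu\,\partial_\tau v_\nu\right).
\]
The tangent plane is two dimensional, so at each point we can choose $\tau$ with $\partial_\tau\omega=0$. Then (\ref{eqA2}) gives
\[
z_\nu=-\frac{m}{2\mu}\,u_\nu,\qquad h_\nu=\frac{m}{2\mu}\,\omega u_\nu\qquad\text{on }\partial\Omega .
\]
On the other hand, $\int_{\partial\Omega}h_\nu=-2\int_\Omega uz=0$ by (\ref{eqKernel}). Hence $m=0$, and so $z_\nu=h_\nu=0$. Unique continuation for (\ref{eqKernel}) yields $P'=0$, a contradiction.

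(b) Now $W=(u_1,v_1,u_2,v_2)$ and $B=\operatorname{diag}(1,1,-1,-1)$. The first identity in (i) allows us to write
\[
-\left(\partial_\nu u_i,\partial_\nu v_i\right)=\rho\left(\cos\vartheta_i,\sin\vartheta_i\right),\qquad i=1,2,
\]
with the same smooth $\rho>0$ and with smooth $\vartheta_i\in(0,\pi/2)$. After division by $\rho^2$, the second identity becomes
\[
(\partial_\tau\vartheta_1)^2-(\partial_\tau\vartheta_2)^2=\mu_1\cos^2\vartheta_1-\mu_2\cos^2\vartheta_2 .
\]
At each point we choose $\tau$ with $\partial_\tau(\vartheta_1-\vartheta_2)=0$, and obtain
\[
\frac{\cos^2\vartheta_1}{\cos^2\vartheta_2}=\frac{\mu_2}{\mu_1}\quad\text{on }\partial\Omega .
\]
If $\mu_1\neq\mu_2$, then $\sin\vartheta_1-\sin\vartheta_2$ has one strict sign on all of $\partial\Omega$. This is impossible, because
\[
\int_{\partial\Omega}\rho\sin\vartheta_i=-\int_\Omega\Delta v_i=\int_\Omega u_i^2=1,\qquad i=1,2.
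\]
Thus $\mu_1=\mu_2$ and $\vartheta_1=\vartheta_2$. The pairs $(u_i,v_i)$ solve the same system and have the same Cauchy data. Unique continuation, applied to their difference, gives $P_1=P_2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}
\emph{Openness.} Suppose that $\Omega$ satisfies (H1) and (H2). By Lemma \ref{lemEquiv} and the implicit function theorem, for small $\theta\in\Theta$ the functional $\cL(\theta,\cdot)$ has exactly one critical point near the minimizer, and this point is nondegenerate. By Lemma \ref{lemCompact}, it is the only element of $\cM(\theta)$. So $\Omega_\theta$ satisfies (H1) and (H2).

\medskip
\emph{Density.} By mollifying a defining function, every bounded $C^k$ domain can be approximated by smooth ones. If the domain is convex, the approximations can be taken to have positive curvature. Indeed, place the origin inside it, let $\gamma$ be its gauge function, and mollify the uniformly convex defining function $\gamma^2+\varepsilon|x|^2-1$. A convex domain with positive curvature remains convex under deformations that are small in $C^2$.

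It therefore suffices to start from a smooth $\Omega$ and to reach (H1) and (H2) by finitely many smooth deformations, each of them arbitrarily small in $C^k$. We make three deformations, and after each of them we denote the new domain again by $\Omega$.

\medskip
\emph{First deformation.} By Lemma \ref{lemMu}, after a dilation with ratio close to one, every minimizer has $\mu\neq0$. By Lemma \ref{lemCompact}, this property persists under further small deformations.

\medskip
\emph{Second deformation.} We now make all minimizers nondegenerate. Consider the set of pairs $(P,P')$, where $P\in\cM(0)$ and $P'$ is a unit vector in the kernel of $\partial_P^2\cL(0,P)$. We may assume that this set is nonempty. It is compact by Lemma \ref{lemCompact}. We can thus cover it, at $\theta=0$, by finitely many of the neighborhoods $\cN$ provided by Lemma \ref{lemMain}(a). Let $\cV$ be the sum of the corresponding spaces $\cV_0$.

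By Lemma \ref{lemCompact}, if $\theta\in\cV$ is small, then every triple $(\theta,P,P')$ with $P\in\cM(\theta)$ and $P'$ a unit vector in the kernel lies in one of these neighborhoods. Hence, for almost every small $\theta\in\cV$, none of these triples is a critical point of $\cF_1|_{\cV\times\cH\times\cH}$. They are all critical with respect to $(P,P')$. So, for such $\theta$, for every $P\in\cM(\theta)$ and every $P'\neq0$ in the kernel, there is an $X\in\cV$ with
\[
\partial_\theta\partial_P\cL(\theta,P)[X,P']\neq0 .
\]
The range of $\partial_P^2\cL(\theta,P)$ is the orthogonal complement of its kernel. It follows that the map
\[
\nabla_P\cL:\cV\times\cH\to\cH
\]
is a submersion at $(\theta,P)$.

The zeros of this map at which it is a submersion form a smooth, second countable manifold of dimension $\dim\cV$. The projection of this manifold to $\cV$ is regular precisely at the points where $\partial_P^2\cL$ has trivial kernel. By Sard's theorem, we conclude that for almost every small $\theta\in\cV$ all elements of $\cM(\theta)$ are nondegenerate. We deform by such a $\theta$. Since $\cV$ is finite dimensional, it can be taken arbitrarily small in $C^k$.

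\medskip
\emph{Third deformation.} The compact set $\cM(0)$ now consists of isolated points $P_1,\dots,P_N$. They continue to smooth branches $P_i(\theta)$ of nondegenerate critical points of $\cL(\theta,\cdot)$. By Lemma \ref{lemCompact},
\[
\cM(\theta)\subset\{P_1(\theta),\dots,P_N(\theta)\}
\]
for small $\theta$. If $N=1$ there is nothing to do. Otherwise, let $\cV$ be the sum of the spaces $\cV_0$ given by Lemma \ref{lemMain}(b) for the pairs $(P_i,P_j)$, $i\neq j$, and let
\[
\delta_{ij}(\theta)=\cL(\theta,P_i(\theta))-\cL(\theta,P_j(\theta)),\qquad\theta\in\cV .
\]
If $\theta$ is a critical point of $\delta_{ij}$, then $(\theta,P_i(\theta),P_j(\theta))$ is a critical point of $\cF_2|_{\cV\times\cH\times\cH}$. Thus the critical points of $\delta_{ij}$ near the origin form a set of measure zero. The remaining zeros of $\delta_{ij}$ form a hypersurface. So, for almost every small $\theta\in\cV$, the numbers $\cL(\theta,P_i(\theta))$ are pairwise distinct.

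For such $\theta$, the set $\cM(\theta)$ consists of a single, nondegenerate point. By Lemma \ref{lemEquiv}, the domain $\Omega_\theta$ satisfies (H1) and (H2).
\end{proof}

\begin{rem}\label{remDumbbell}
The exceptional set in the first assertion of Theorem \ref{thm1} is not empty. Let $D_\pm$ be two balls with disjoint closures that are exchanged by a reflection. Let $E(M)$ be the minimum of $\cE$ in one of them under the constraint $\int\psi^2=M$. If $w$ is a minimizer for $M=1/2$, then
\[
E(1)\leq\cE(\sqrt2\,w)=2\mathcal{T}(w)-4\mathcal{D}(w)<2E(1/2).
\]
Let $\Omega_j\supset D_+\cup D_-$ be smooth symmetric domains that shrink to the union of the balls and a segment joining them. Testing $\cL$ with pairs supported in $D_+$ gives $e(\Omega_j)\leq E(1)$. If (H1) held along a subsequence, the minimizers $(u_j,v_j)$ would be symmetric. A weak limit would be a symmetric pair in $H_0^1(D_+\cup D_-)$, with mass $1/2$ in each ball. We would get $\liminf e(\Omega_j)\geq2E(1/2)$, a contradiction. So (H1) fails in $\Omega_j$ for large $j$.
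\end{rem}

\section{Proof of Corollary \ref{cor1}}\label{secCor}

\begin{proof}
By \cite[Thm.~2.1]{FS}, the expansion (\ref{eqExpansion}) holds in every bounded domain that satisfies (H1) and (H2) and has a $C^{3,\delta}$ boundary for some $\delta\in(0,1)$. The last condition is met by $C^k$ domains with $k\geq4$. The assertion thus follows from Theorem \ref{thm1}.
\end{proof}

\end{document}
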